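# The Knop–Ngô functor of a smooth $G$-variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gannon and Ginzburg embedded the category of modules over the spherical nil-DAHA of a reductive group $G$ in the category of conjugation equivariant $D$-modules on $G$. We extend this embedding to all smooth $G$-varieties. Knop's theory attaches a root datum to such a variety $X$. We construct an exact, fully faithful, monoidal functor from modules over the spherical nil-DAHA of this root datum to $G$-equivariant $D$-modules on $X\times X$. The variety need not be affine, homogeneous or spherical. The functor is the quantum counterpart of Knop's group scheme action on $T^*X$. We also show that the description of the functor by $G$-invariants, which holds for groups, fails for general $X$.

## 1. Main results

The ground field is $k=\mathbb C$, and varieties are irreducible. For smooth $X$, we write $\mathcal D_X$ for the sheaf of differential operators and $D(X)$ for its global sections. We fix a connected reductive group $G$ with Borel subgroup $B=TN$.

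### 1.1. From groups to $G$-varieties

Let $\mathfrak J_G$ be the spherical nil-DAHA of $G$. The main theorem of Gannon and Ginzburg [GG, Theorem 1.1.5] has two parts. The first lifts $E\mapsto U\mathfrak g\otimes_{Z\mathfrak g}E$ to an exact, fully faithful, braided monoidal functor from $\mathfrak J_G$-modules to $\operatorname{Ad}G$-equivariant $D(G)$-modules. The second recovers each module in the image from its invariants.

The classical counterpart is the action of the universal centralizer on $T^*G$. Knop [Kn96] constructed such an action on the cotangent bundle of any smooth $G$-variety $X$, by a group scheme that depends on $X$. The group case is $X=G$ with the action of $G\times G$. Our aim is the quantum statement in Knop's generality.

Suppose first that $X$ is smooth and quasi-affine. Let $\Lambda$ be the lattice of weights of $B$-eigenfunctions in $k(X)$, and let $r$ be its rank. Put $V=\Lambda\otimes k$ and $S=\mathcal O(V)$. Let $R=\mathcal O(X)=\bigoplus R_\lambda$ be the isotypic decomposition. We use four results of Knop.

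**(K1)** [Kn94a, §6]. There is a subalgebra $Z\subset D(X)^G$ that contains the image of $Z\mathfrak g$ and is finite over it. There is a filtered isomorphism $Z\cong S^W$, where the little Weyl group $W$ is a finite reflection group acting on $V$ by the $\rho$-shifted action. An element $z\in Z$ acts on $R_\lambda$ by the scalar $z(\lambda)$.

**(K2)** [Kn90, §6], [Kn94a, §6]. The algebra $\operatorname{gr}Z$ is the integral closure of the image of $(\operatorname{Sym}\mathfrak g)^G$ in $k(T^*X)$. The map $T^*X\to\mathfrak c:=\operatorname{Spec}\operatorname{gr}Z$ is flat.

**(K3)** [Kn94b, §3]. The $G$-translates of the conormal spaces to generic $N$-orbits are dense in $T^*X$.

**(K4)** [Kn96, §6]. The weights $\lambda+\mu-\nu$ such that $R_\lambda R_\mu$ has a nonzero component in $R_\nu$ generate the root lattice $Q$ of a reduced root datum $(\Lambda,\Phi)$ with Weyl group $W$.

An arbitrary smooth $G$-variety $X$ has a $G$-equivariant torsor $X'\to X$ under a torus $H$ with $X'$ quasi-affine (see §3.2). We fix one, taking $X'=X$ if $X$ is quasi-affine. The roots of the $G\times H$-variety $X'$ lie in the weight lattice $\Lambda$ of $X$, and we take them as $\Phi$. We put $Z=Z'/\mathfrak hZ'=S^W$, where $Z'$ is the algebra attached to $X'$. The resulting $W$ and $Z$ are those that Knop attaches to $X$ [Kn94a], so the choice of $X'$ affects only the lengths of the roots.

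Let $G_X$ be the reductive group with root datum $(\Lambda,\Phi)$, and let $\mathfrak J_X\supset Z$ be its spherical nil-DAHA. For example, $G_X=G$ in the group case, $G_X=T$ for $X=G/N$, and $G_X=SL_2$ for the spheres $SO_n/SO_{n-1}$ with $n\ge3$.

### 1.2. The functor

Let $\mathcal H(X)$ be the abelian category of quasi-coherent $\mathcal D_X\boxtimes\mathcal D_X^{op}$-modules on $X\times X$ that are strongly equivariant for the diagonal action of $G$. We call its objects *kernels*. A kernel acts on $\mathcal D_X$-modules, and likewise on kernels, by
$$\mathcal K\star^L\mathcal M=Rp_{1*}\big(\mathcal K\otimes^L_{p_2^{-1}\mathcal D_X}p_2^{-1}\mathcal M\big),\qquad \mathcal K\star\mathcal M=H^0(\mathcal K\star^L\mathcal M).$$
For affine $X$, kernels are $D(X)$-bimodules on which $\operatorname{ad}\mathfrak g$ integrates to $G$, and $\star=\otimes_{D(X)}$. In general, $\star$ is associative on kernels for which $\mathcal K\star^L(-)$ is right $t$-exact. All the kernels that we construct have this property.

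**Theorem 1.2.1.** *Let $X$ be any smooth $G$-variety.*

(i) *The functor $E\mapsto\mathcal D_X\otimes_ZE$ lifts along $p_{1*}$ to an exact, fully faithful, monoidal functor*
$$\Upsilon_X:\ (\mathfrak J_X\text{-mod},\otimes_Z)\longrightarrow(\mathcal H(X),\star).$$

(ii) *If $E$ is flat over $Z$, then $\Upsilon_X(E)\star(-)$ is exact on $\mathcal D_X$-modules. If $X$ is affine, then $\Upsilon_X(E)\star M\cong E\otimes_ZM$ for all $E$ and $M$.*

The case $X=G$ gives the assertions of [GG, Theorem 1.1.5(i)], including compatibility with the braiding (§6.1). The next result relates $\Upsilon_X$ to Knop's action and to the group case.

**Proposition 1.2.2.** *Let $X$ be affine.*

(i) *The coaction $D(X)\to D(X)\otimes_Z\mathfrak J_X$ that defines $\Upsilon_X$ is filtered. Its associated graded is Knop's action on $T^*X$ of the universal centralizer of $G_X$.*

(ii) *For a $\mathfrak J_G$-module $E$, the space $Z\otimes_{Z\mathfrak g}E$ is naturally a $\mathfrak J_X$-module. Convolution with $\Upsilon_G(E)$ along $G\times X\to X$ is isomorphic to $\Upsilon_X(Z\otimes_{Z\mathfrak g}E)\star(-)$.*

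### 1.3. What does not extend

For affine $X$, let $\mathbf N_X$ be the quotient of $D(X)\otimes D(X)^{op}$ by the left ideal generated by $\operatorname{ad}\mathfrak g$. It represents the functor $\mathcal K\mapsto\mathcal K^G$. In the group case, [GG, Theorem 1.1.5(ii)] says that the counit
$$\mathbf N_X\otimes_{\mathbf N_X^G}\mathcal K^G\to\mathcal K\tag{1.3.1}$$
is bijective on the image of the functor. Moreover, [GG, Theorem 1.2.5] characterizes that image by the bijectivity of $D(X)\otimes_Z\mathcal K^G\to\mathcal K$.

**Proposition 1.3.2.** *Both statements fail for $G=\mathbb G_m$ acting on $X=\mathbb A^1$.*

What survives is a compatibility with reduction along horospheres (§4.2), the analogue of parabolic restriction. We do not obtain an intrinsic description of the essential image for general $X$.

**Remark 1.3.3** (*Comparison to earlier work*). The functors of Ben-Zvi and Gunningham [BZG] and of [GG] make $\mathfrak J_G$-mod act on $D$-modules on any $G$-variety. The resulting functor to $\mathcal H(X)$ is in general neither exact nor fully faithful, as one sees when $X$ is a point. To our knowledge, the action of $\mathfrak J_X$-mod has not been constructed before for general $X$.

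Section 2 is an elementary form of the groupoid principle of [BZG], and its commutation formula is the one used in [GG, §8]. The proof of full faithfulness in [GG] rests on Kostant–Whittaker reduction. Ours uses horospheres instead, and it is the main work of this paper.

### 1.4. Outline

Section 2 treats the nil-DAHA as an algebra of difference operators. Section 3 constructs $\Upsilon_X$ and proves all of Theorem 1.2.1 except full faithfulness. Section 4 contains the results on horospheres that are used in Section 5 to finish the proof. Section 6 treats the group case and the two propositions.

## 2. The nil-DAHA and admissible bimodules

### 2.1. Difference operators

Put $\Omega=\Lambda/Q$ and $K=\operatorname{Frac}S$. For $\mu\in\Lambda$, let $(\tau_\mu s)(x)=s(x+\mu)$. The group $\widetilde W=\Lambda\rtimes W$ acts on $S$. It is the union of the cosets $\widetilde W_\gamma$, $\gamma\in\Omega$, of the affine Weyl group $\widetilde W_0=Q\rtimes W$.

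The nontrivial elements of $\widetilde W_0$ that fix a hyperplane $a=0$ pointwise are its reflections $s_a$. The stabilizer $W_x\subset\widetilde W_0$ of any $x\in V$ is a finite reflection group. Let $\varepsilon$ be the averaging idempotent of $W$, and set
$$\mathbb H_\gamma=\Big\{h\in\bigoplus_{w\in\widetilde W_\gamma}Kw\ \Big|\ h(S)\subset S\Big\},\qquad \mathbb H=\bigoplus_\gamma\mathbb H_\gamma,\qquad\mathfrak J=\varepsilon\mathbb H\varepsilon=\bigoplus_\gamma\mathfrak J_\gamma.$$
Thus $\mathfrak J_\gamma$ consists of the maps $Z\to Z$ of the form $\sum_{\mu\in\gamma}c_\mu\tau_\mu$ with $c_\mu\in K$. The coefficients are unique, by Dedekind's lemma.

By Galois theory, $\mathbb H_0$ contains $\operatorname{End}_ZS$ and each $\operatorname{End}_{S^{W_x}}S$. The first of these is a matrix algebra over $Z$. Hence $\mathbb H\varepsilon=S\otimes_Z\mathfrak J$, and $E\mapsto E_S:=S\otimes_ZE$ is an equivalence from $\mathfrak J$-modules to $\mathbb H$-modules.

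The next two statements are variants of known facts, cf. [KK], [Lo], [Ga]. We prove them in the form that we need.

**Lemma 2.1.1.** (i) *The Demazure operators $\partial_w$, $w\in\widetilde W_0$, form a basis of the left $S$-module $\mathbb H_0$.*

(ii) *For each $x\in V$, the functionals $s\mapsto(\partial_ws)(x)$ are linearly independent.*

*Proof.* (i) The operator $\partial_w$ involves only elements $v\le w$. Up to a nonzero constant, its $w$-coefficient is $\prod_{s_aw<w}a^{-1}$.

Take $h=\sum h_vv\in\mathbb H_0$, and let $w$ have maximal length in its support. For $s\in S$, the operation $h\mapsto hs-v(s)h$ preserves $\mathbb H_0$. It kills $h_v$ and multiplies $h_w$ by $w(s)-v(s)$. Applying it for all $v\ne w$ in the support gives $h_w\prod_vJ_v\subset S$, where $J_v$ is the ideal of the fixed locus of $vw^{-1}$.

This locus is a hyperplane only if $v=s_aw$, and then $s_aw<w$. So $h_w\prod_{s_aw<w}a\in S$. Subtract a multiple of $\partial_w$ and use induction.

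(ii) Evaluation at $x$ is a map of right $\mathbb H_0$-modules $k_x\otimes_S\mathbb H_0\to S^*$. By (i), the source is a sum of generalized weight spaces for $S$, one of dimension $|W_x|$ for each point of $\widetilde W_0x$. The group $\widetilde W_0$ permutes these spaces transitively.

The image of $\operatorname{End}_{S^{W_x}}S$ in $S^*$ has generalized weight $x$. It has dimension $|W_x|$, by Chevalley's theorem. So the map is injective on one weight space, and hence on all of them. ∎

By (i), $\mathbb H$ is the nil-DAHA at $\hbar=1$. Thus $\mathfrak J=\mathfrak J_X$ is the algebra of bi-Whittaker differential operators on $G_X$ [BF], [Gi].

Any $\mathbb H$-module $M$ is a module over $\operatorname{End}_{S^{s_a}}S$. Its elements are therefore uniquely of the form $m+am'$ with $m,m'\in M^{s_a}$, and $a^{-1}(1-s_a)$ sends such an element to $2m'$. Consequently,
$$\text{every } S\rtimes\widetilde W\text{-linear map of }\mathbb H\text{-modules is }\mathbb H\text{-linear.}\tag{2.1.2}$$

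For a finite set $\Gamma\subset\Lambda$, put
$$I_\Gamma=\Big\{\sum z_i\otimes z_i'\in Z\otimes Z\ \Big|\ \sum\tau_\mu(z_i)z_i'=0\text{ for all }\mu\in\Gamma\Big\},\qquad Z_\Gamma=(Z\otimes Z)/I_\Gamma .$$
In tensor products over $Z$, we regard $\mathfrak J$ as a left $Z$-module.

**Proposition 2.1.3.** *The $Z$-module $\mathfrak J$ is flat. For any $Z$-module $M$, the map*
$$M\otimes_Z\mathfrak J_\gamma\to\operatorname{Hom}_k(Z,M),\qquad m\otimes j\mapsto\big(z\mapsto m\,j(z)\big)$$
*is injective. A map $\varphi$ lies in its image if and only if, for some finite $\Gamma\subset\gamma$, we have $\sum\varphi(z_i)z_i'=0$ for all $\sum z_i\otimes z_i'\in I_\Gamma$.*

*Proof.* Write $\mathbb H_\gamma=\mathbb H_0\omega$ with $\omega\in\widetilde W_\gamma$ of length zero. The coset $\gamma$ is exhausted by finite $W$-stable sets $\Gamma$ such that $\Gamma W$ is a lower set in the Bruhat order. For such $\Gamma$, the operators supported on $\Gamma W$ form a free $S$-module $\mathbb H_\Gamma$, spanned by some of the $\partial_w\omega$.

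Put $\mathfrak J_\Gamma=\varepsilon\mathbb H_\Gamma\varepsilon$. Then $S\otimes_Z\mathfrak J_\Gamma=\mathbb H_\Gamma\varepsilon$ is a summand of $\mathbb H_\Gamma$. So $\mathfrak J_\Gamma$ is finitely generated and projective, and its fibers embed in $Z^*$ by Lemma 2.1.1(ii). By Nakayama's lemma, the map
$$Z\otimes Z\to\operatorname{Hom}_Z(\mathfrak J_\Gamma,Z),\qquad z\otimes z'\mapsto(j\mapsto j(z)z')$$
is onto. Its kernel is $I_\Gamma$, since $K\otimes_Z\mathfrak J_\Gamma=\bigoplus_{\mu\in\Gamma}K\tau_\mu$. Hence $M\otimes_Z\mathfrak J_\Gamma=\operatorname{Hom}_Z(Z_\Gamma,M)$. Now take the union over $\Gamma$. ∎

Iterating, we see that an element of $M\otimes_Z\mathfrak J_\gamma\otimes_Z\dots\otimes_Z\mathfrak J_\gamma$ is determined by its values on $Z\otimes\dots\otimes Z$. We call this *uniqueness*.

Apply the proposition to the map $z\mapsto jz\in\mathfrak J_\gamma$. This gives an element $\Delta j=j_{(1)}\otimes j_{(2)}\in\mathfrak J_\gamma\otimes_Z\mathfrak J_\gamma$ with $j(zz')=j_{(1)}(z)j_{(2)}(z')$. By uniqueness, $\Delta$ makes $\mathfrak J$-mod a symmetric monoidal category under $\otimes_Z$, with unit $Z$.

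Since $\Delta\tau_\mu=\tau_\mu\otimes\tau_\mu$, this is the usual structure. It corresponds to $E_S\otimes_SF_S$ with the diagonal action of $\widetilde W$.

### 2.2. Commuting a module past a bimodule

Call an $\Omega$-graded $Z$-bimodule $\mathsf B$ *admissible* if each $b\in\mathsf B_\gamma$ is killed by $I_\Gamma$ for some finite $\Gamma\subset\gamma$. Here $z\otimes z'$ acts by $b\mapsto zbz'$. By Proposition 2.1.3, there is then a unique element $\delta(b)=b_{(0)}\otimes b_{(1)}\in\mathsf B_\gamma\otimes_Z\mathfrak J_\gamma$ such that
$$zb=b_{(0)}\,b_{(1)}(z)\quad\text{for all }z\in Z.\tag{2.2.1}$$

**Proposition 2.2.2.** *Let $E$ be a $\mathfrak J$-module, viewed as a symmetric $Z$-bimodule. The formula*
$$\beta:E\otimes_Z\mathsf B\to\mathsf B\otimes_ZE,\qquad e\otimes b\mapsto b_{(0)}\otimes b_{(1)}e$$
*defines a bimodule isomorphism. It is natural and compatible with tensor products in each variable. If $b\in\mathsf B_0$ commutes with $Z$, then $\beta(e\otimes b)=b\otimes e$.*

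*Proof.* Uniqueness gives
$$\delta(zb)=zb_{(0)}\otimes b_{(1)}=b_{(0)}\otimes b_{(1)}z,\qquad \delta(bz)=b_{(0)}z\otimes b_{(1)}.$$
So $\beta$ is a well defined bimodule map. Naturality and the last assertion also follow from uniqueness.

Applying (2.2.1) twice to $z(b\otimes b')$ shows that $\mathsf B\otimes_Z\mathsf B'$ is admissible, with $\delta(b\otimes b')=b_{(0)}\otimes b'_{(0)}\otimes b'_{(1)}b_{(1)}$. Computing $zz'b$ in two ways gives $(\delta\otimes1)\delta=(1\otimes\Delta)\delta$. These are the two compatibilities with tensor products.

Every admissible bimodule is the cokernel of a map between sums of bimodules $Z_\Gamma$, where $\Gamma\subset\gamma$ and $Z_\Gamma$ is placed in degree $\gamma$. So it suffices to prove bijectivity for $\mathsf B=Z_\Gamma$. In that case $\beta$ is a map $q_1^*E\to q_2^*E$, where $q_1,q_2$ are the projections of $\operatorname{Spec}Z_\Gamma$.

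Exchanging the factors identifies $Z_{-\Gamma}$ with $Z_\Gamma$. The map for $Z_{-\Gamma}$ thus becomes a map $\beta':q_2^*E\to q_1^*E$. Multiplication $Z_\Gamma\otimes_ZZ_{-\Gamma}\to Z_\Gamma$ is a morphism of admissible bimodules, if the target is placed in degree $0$ and made symmetric via $q_1$. The properties already proved now give $\beta'\beta=1$. By symmetry, $\beta\beta'=1$. ∎

## 3. Construction of the functor

### 3.1. Quasi-affine varieties

Let $X$ be quasi-affine, and put $D=D(X)$. This is the ring of all differential operators on $R$, since these extend to localizations of $R$. Fix a finite dimensional $G$-submodule $\Xi\subset R$ without common zeros, such that $X_f$ is affine for all $f\in\Xi$. For instance, take generators of the ideal of the boundary in an equivariant affine embedding.

For $f\in\Xi$, the ring $D(X_f)$ is the Ore localization of $D$ at $f$. Every $\mathcal D_X$-module has the form $\operatorname{Loc}M=\mathcal D_X\otimes_DM$. We have $\operatorname{Loc}M=0$ if and only if each element of $M$ is killed by a power of $\Xi$. We then call $M$ *negligible*.

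For an affine open $O\subset X$, the nonnegatively graded module $\operatorname{gr}D(O)$ is flat over $\operatorname{gr}Z$ by (K2), and hence free. So $D(O)$ is filtered free over $Z$ on either side. The same holds for the stalks of $\mathcal D_X$.

**Lemma 3.1.1.** *The algebra $D$ has an $\Omega$-grading that makes it an admissible $Z$-bimodule. The image of $\mathfrak g$ lies in degree $0$.*

*Proof.* By (K4), placing $R_\lambda$ in degree $\lambda\bmod Q$ makes $R$ a graded ring. So $\operatorname{Hom}(\Omega,k^\times)$ acts on $R$, and hence on $D$.

An element $d\in D$ lies in a finite dimensional $G$-module. If $\Gamma$ is the set of weights of that module lying in $\Lambda$, then $dR_\lambda\subset\sum_{\mu\in\Gamma}R_{\lambda+\mu}$ for all $\lambda$. Thus $d$ is a finite sum of homogeneous elements of $D$. If $d$ has degree $\gamma$, we may take $\Gamma\subset\gamma$.

For $h\in R_\lambda$ and $\sum z_i\otimes z_i'\in I_\Gamma$, (K1) gives
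$$\sum_iz_idz_i'(h)=\sum_{\mu\in\Gamma}\Big(\sum_iz_i(\lambda+\mu)z_i'(\lambda)\Big)(dh)_{\lambda+\mu}=0.$$
Since $D$ acts faithfully on $R$, the ideal $I_\Gamma$ kills $d$. ∎

By Proposition 2.2.2, the left module $\mathsf B_E=D\otimes_ZE$ is a $D$-bimodule, with
$$(d\otimes e)\,d'=d\,d'_{(0)}\otimes d'_{(1)}e.\tag{3.1.2}$$
The map $\beta$ identifies it with $E\otimes_ZD$ as a right module. The elements $1\otimes e$ commute with $\mathfrak g$ and $Z$. Hence $\operatorname{ad}\mathfrak g$ integrates to the action of $G$ on the first factor.

The same proposition gives $\mathsf B_Z=D$ and bimodule isomorphisms
$$\mathsf B_E\otimes_D\mathsf B_F\cong\mathsf B_{E\otimes_ZF},\qquad(d\otimes e)\otimes(1\otimes e')\mapsto d\otimes e\otimes e'.\tag{3.1.3}$$
These are visibly associative and unital.

We define $\Upsilon_X(E)$ to be the localization of $\mathsf B_E$ on both sides. For affine open sets $O,O'\subset X$, its sections over $O\times O'$ are $(D(O)\otimes_ZE)\otimes_DD(O')$. Hence $\Upsilon_X$ is exact.

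**Lemma 3.1.4.** *We have $Rp_{1*}\Upsilon_X(E)=\mathcal D_X\otimes_ZE$ and $Rp_{2*}\Upsilon_X(E)=E\otimes_Z\mathcal D_X$. For any $D$-module $M$,*
$$\Upsilon_X(E)\star^L\operatorname{Loc}M\cong\operatorname{Loc}(\mathsf B_E\otimes^L_DM).$$

*Proof.* We first show that $\mathsf B_E\otimes_DM=E\otimes_ZM$ is negligible whenever $M$ is. Naturality of $\beta$ for the sub-bimodule $Z\Xi^nZ\subset D$ gives
$$\Xi^n(e\otimes m)\subset E\otimes Z\Xi^nZm.$$
Write $Z=\sum_iZ\mathfrak g\,z_i$, a finite sum. Since $\Xi^n$ is $G$-stable, $\Xi^nZm\subset\sum_iU\mathfrak g\,\Xi^nz_im$. This vanishes for large $n$.

Let $C^\bullet$ be the Čech complex of $\mathcal D_X$ for a finite cover by sets $X_f$, $f\in\Xi$. The cone of $D\to C^\bullet$ has negligible cohomology. If $E$ is flat over $Z$, then $\mathsf B_E$ is flat as a right $D$-module. By the first paragraph, the map
$$D(O)\otimes_ZE\to(D(O)\otimes_ZE)\otimes_DC^\bullet$$
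is then a quasi-isomorphism for every affine open $O$.

Both sides are exact in $E$. Every $\mathfrak J$-module has a finite resolution by $Z$-flat ones, since $\mathfrak J$ is flat and $Z$ has finite global dimension. So the map is a quasi-isomorphism for all $E$.

Its target is the Čech complex of $\Upsilon_X(E)$ on $O\times X$. This proves the first formula, and the second is symmetric. Applying $(-)\otimes_D^LM$ gives the third. ∎

The lemma shows that $\Upsilon_X(E)\star^L(-)$ is right $t$-exact, and that $\Upsilon_X(E)\star\operatorname{Loc}M=\operatorname{Loc}(E\otimes_ZM)$. Together with (3.1.3), this proves Theorem 1.2.1 for quasi-affine $X$, apart from full faithfulness.

### 3.2. Arbitrary varieties

Cover a smooth $G$-variety $X$ by finitely many affine open sets. Their complements are divisors, and suitable multiples of these divisors define $G$-linearized line bundles [Su]. Let $q:X'\to X$ be the corresponding torsor under a torus $H$. The canonical sections are functions on $X'$ whose nonvanishing loci are affine and cover $X'$. So $X'$ is quasi-affine, and a torsor as in §1.1 exists.

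We use primes for objects attached to the chosen $X'$. There is an exact sequence $0\to\Lambda\to\Lambda'\to\mathbb X^*(H)\to0$. The algebra $\mathbb H'$ is graded by $\mathbb X^*(H)$, with an invertible element $\tau_\mu$ in each degree. By Lemma 2.1.1(i), its degree zero part modulo $\mathfrak h$ is $\mathbb H$.

Taking the zero weight space is therefore a monoidal equivalence, from $\mathfrak J'$-modules on which $\mathfrak h$ acts semisimply with weights in $\mathbb X^*(H)$, to $\mathfrak J$-modules. Denote its inverse by $E\mapsto\widehat E=\bigoplus_\chi\widehat E_\chi$.

The left and right actions of $\mathfrak h$ on $\mathsf B_{\widehat E}$ both integrate to $H$. Hence $\Upsilon_{X'}(\widehat E)$ descends to a kernel on $X\times X$, which we take as $\Upsilon_X(E)$. Taking $H\times H$-invariants in Lemma 3.1.4 gives $p_{1*}\Upsilon_X(E)=\mathcal D_X\otimes_ZE$. For $E=Z$, the bimodule $\mathsf B_{\widehat E}=\bigoplus_\chi D'/D'(\mathfrak h-\chi)$ descends to the unit kernel $\mathcal D_X$.

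Pullback along $q\times q$ is exact and fully faithful. So $\Upsilon_X$ is exact, and it is fully faithful if $\Upsilon_{X'}$ is.

The projection formula gives
$$(q\times q)^*\mathcal K\star^Lq^*\mathcal M\cong q^*(\mathcal K\star^L\mathcal M^\bullet),\qquad \mathcal M^\bullet=k\otimes^L_{U\mathfrak h}q_*q^*\mathcal M.$$
The complex $\mathcal M^\bullet$ has cohomology $\mathcal M\otimes\bigwedge^i\mathfrak h$ in degree $-i$. So the left side has the same top cohomology as $q^*(\mathcal K\star^L\mathcal M)$. Right $t$-exactness and the isomorphisms (3.1.3) therefore descend to $X$.

Finally, let $M=\Gamma(X',q^*\mathcal M)=\bigoplus M_\chi$. The pullback of $\Upsilon_X(E)\star\mathcal M$ is the localization of
$$\bigoplus_\chi\widehat E_\chi\otimes_{Z'/(\mathfrak h-\chi)}M_\chi.$$
If $E$ is flat over $Z$, then each $\widehat E_\chi$ is flat over $Z'/(\mathfrak h-\chi)$, because $S'\otimes_{Z'}\widehat E_\chi$ is a translate of $E_S$. This proves Theorem 1.2.1(ii).

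It remains to prove full faithfulness. **In Sections 4 and 5, $X$ is quasi-affine.**

## 4. The functor and horospheres

### 4.1. Charts

A *chart* is an affine open set $O=X_f$ of the following kind. The function $f\in R$ is an eigenfunction of a parabolic subgroup $P=LU\supset B$, and there is a $P$-equivariant decomposition
$$O=U\times Y,\qquad Y=\mathbb A^c\times\mathbb G_m^{r-c}\times C.$$
The Levi subgroup $L$ acts trivially on $C$. It acts on the coordinates $t_1,\dots,t_r$ by characters $\epsilon_1,\dots,\epsilon_r$ that form a basis of $\Lambda$.

Not every $G$-stable subvariety meets a chart, but the ones that we need do.

**Proposition 4.1.1.** *Let $F$ be a $Z$-module. Let $\mathcal I\subset F\otimes_Z\mathcal D_X$ be a coherent right submodule with $G$-stable support. Then every irreducible component $X_1$ of that support meets a chart. In particular, charts exist.*

*Proof.* Let $n=\dim X$. Let $c$ be the codimension of $X_1$, and $r_1$ the rank of its weight lattice.

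*Step 1: $c\le r-r_1$.* Let $\xi$ be the generic point of $X_1$. Then $F\otimes_Z\mathcal D_\xi$ has a nonzero element killed by the maximal ideal of $\mathcal O_\xi$.

Since $\mathcal D_\xi$ is free over $Z$, the class of $Z$-modules for which no such element exists is closed under submodules, extensions, products and directed unions. If it contained all simple modules, it would contain $Z/\mathfrak p$ for every prime $\mathfrak p$, and so every module. Hence such an element exists for some simple $F$.

Taking its symbol, we find that the zero fiber $\mathcal N$ of $T^*X\to\mathfrak c$ has an associated point over $\xi$. By (K2), $\mathcal N$ is a complete intersection. So it has a component of dimension $2n-r$ whose generic point lies over $\xi$.

As a set, $\mathcal N$ is the preimage of the nilpotent cone under the moment map. Over the smooth locus $X_1^{sm}$, it is therefore the preimage of the analogous subset of $T^*X_1^{sm}$. By (K2) for $X_1^{sm}$, this preimage has dimension $2(n-c)-r_1+c$. The inequality follows.

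*Step 2: reduction to a torus.* Choose a $B$-eigenfunction in $\Xi$ that is nonzero on $X_1$. Multiply it by further eigenfunctions that are nonzero on $X_1$, so that every simple coroot orthogonal to the weight of the product $f$ is orthogonal to all highest weights of $R|_{X_1}$. Let $P=LU$ be the stabilizer of the line $kf$.

The local structure theorem [Kn94b, §2] gives $X_f=U\times Y$, with $Y$ closed and $L$-stable. By the choice of $f$, the group $[L,L]$ acts trivially on $Y_1=Y\cap X_1$.

Write $\operatorname{cx}(X)=\operatorname{trdeg}k(X)^B$. Vinberg's theorem [Vi] says that $\operatorname{cx}(X_1)\le\operatorname{cx}(X)$. Hence
$$\operatorname{trdeg}k(Y)^{N\cap L}=\operatorname{cx}(X)+r\ \ge\ \operatorname{cx}(X_1)+r_1+c=\dim Y_1+c=\dim Y.$$
So equality holds, $c=r-r_1$, and $[L,L]$ acts trivially on $Y$. Thus $L$ acts through a faithful action of the torus $A$ with character lattice $\Lambda$.

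*Step 3: coordinates.* We may invert any $A$-eigenfunction on $Y$ that is nonzero on $Y_1$, since this amounts to changing $f$. We can thus arrange the following:

- $Y_1$ is smooth;
- its conormal module has a basis of eigenfunctions $t_1,\dots,t_c$;
- there are invertible eigenfunctions $t_{c+1},\dots,t_r$ whose weights form a basis of the weight lattice of $Y_1$.

Let $A_1$ be the kernel of the action of $A$ on $Y_1$. It has dimension $c$. It acts faithfully on the associated graded ring $\mathcal O(Y_1)[t_1,\dots,t_c]$ of $\mathcal O(Y)$ along $Y_1$. So the weights of $t_1,\dots,t_c$ form a basis of $\mathbb X^*(A_1)$.

Each $A_1$-weight therefore occurs in at most one degree of this graded ring. It follows that $\mathcal O(Y)=\mathcal O(Y)^{A_1}[t_1,\dots,t_c]$. We obtain a chart with $C=\operatorname{Spec}\mathcal O(Y)^A$. ∎

### 4.2. Reduction along horospheres

Fix a chart, and let $\mu$ be the weight of $f$. Identify $S$ with $k[t_1\partial_1,\dots,t_r\partial_r]\subset D(Y)$. In the weight decomposition of $D(Y)$, we have $D(Y)_0=S\otimes D(C)$ and $sd=d\,\tau_\nu(s)$ for $d\in D(Y)_\nu$.

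So $D(Y)$ is admissible, and (3.1.2) makes $D(Y)\otimes_ZE=D(Y)\otimes_SE_S$ a $D(Y)$-bimodule. Explicitly,
$$(1\otimes e)\,d=d\otimes\tau_\nu e\qquad(e\in E_S,\ d\in D(Y)_\nu).\tag{4.2.1}$$

The action on $\mathcal O(Y)=R^N[f^{-1}]$ defines a radial part map $\operatorname{rad}:D(O)^U\to D(Y)$. By (K1), it restricts to the inclusion $Z\subset S$. It respects the $\Omega$-grading of $D^U$, and $\operatorname{rad}(D^U)[f^{-1}]=D(Y)$.

Let
$$\mathbb T=D(O)/D(O)\mathfrak u=\mathcal O(U)\otimes D(Y)$$
be the transfer bimodule of $O\to Y$. The right action of $D(O)^U$ on $\mathbb T$ factors through $\operatorname{rad}$. For any $S$-module $M$, restriction to $O$ and projection therefore give an $S$-linear map
$$\pi:\Gamma(X,\mathcal D_X\otimes_ZM)^G\to\mathbb T\otimes_SM.$$
It is injective on $1\otimes M\cong M$, because $S$ is a summand of the right $S$-module $\mathbb T$.

Now let $\phi:\Upsilon_X(E)\to\Upsilon_X(F)$ be a morphism. By Lemma 3.1.4, it is determined by the $Z$-linear map $e\mapsto\phi(e):=\phi(1\otimes e)$, which takes values in $\Gamma(X,\mathcal D_X\otimes_ZF)^G$. Extending scalars gives a $W$-equivariant map
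$$\phi_S:E_S\to\Gamma(X,\mathcal D_X\otimes_ZF_S)^G.$$

**Proposition 4.2.2.** *There is an $S\rtimes\Lambda$-linear map $\phi_O:E_S\to F_S$ such that $\pi\phi_S(e)=1\otimes\phi_O(e)$ for all $e\in E_S$.*

*Proof.* Start with $D(O)\otimes_ZE$. Its coinvariants for the right action of $\mathfrak u$ are $\mathbb T\otimes_SE_S$. The invariants of the latter for the left action of $\mathfrak u$ are $D(Y)\otimes_SE_S$. By naturality of $\beta$ for $\operatorname{rad}:D^U\to D(Y)$, the residual right action of $D^U$ is given by (4.2.1).

Since $\operatorname{rad}(D^U)[f^{-1}]=D(Y)$, the morphism $\phi$ induces a $D(Y)$-bimodule map $D(Y)\otimes_SE_S\to D(Y)\otimes_SF_S$. The centralizer of $S$ in the target is $D(C)\otimes F_S$. Hence the centralizer of $S\otimes D(C)$ is $1\otimes F_S$.

So $1\otimes E_S$ is mapped into $1\otimes F_S$, and this defines $\phi_O$. The element $t_i$ is a basis of $D(Y)_{\epsilon_i}$ over $D(Y)_0$. Thus (4.2.1) with $d=t_i$ shows that $\phi_O$ commutes with $\tau_{\epsilon_i}$. ∎

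### 4.3. Injectivity at sufficiently negative parameters

The map $\pi$ need not be injective. For $X=G/N$, singular vectors in Verma modules give elements of its kernel. The next result controls the kernel. It is an analogue of the injectivity of the Poisson transform.

**Proposition 4.3.1.** *There is a nonzero $\eta\in S$ with the following property. Call $x\in V$ **good** for the chart if $\eta(x-n\mu)\neq0$ for all integers $n\geq0$. If $x$ is good and $M$ is a module over the local ring $S_x$, then $\pi$ is injective.*

*Proof.* Let $\mathcal T$ be the direct image to $X$ of $\mathcal D_O/\mathcal D_O\mathfrak u$. Let $\mathcal L\subset\mathcal T$ be the image of the $P$-equivariant map
$$\mathcal D_X\otimes_ZS\to\mathcal T,\qquad d\otimes s\mapsto d\cdot1\cdot s.$$
Restriction to $\{P\}\times X$ identifies $G$-equivariant sheaves on $G/P\times X$ with $P$-equivariant sheaves on $X$. So $\mathcal L$ corresponds to a quotient $\mathcal L'$ of $\mathcal O_{G/P}\boxtimes(\mathcal D_X\otimes_ZS)$.

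*Step 1.* For an affine open $O'\subset X$, we claim that the map
$$\iota:D(O')\otimes_ZS\to\Gamma(G/P\times O',\mathcal L')$$
is injective. Suppose that $\sum d_i\otimes s_i\ne0$ lies in the kernel, where the $s_i$ form a filtered basis of $S$ over $Z$. Its symbol $\sigma$ is a nonzero function on $T^*O'\times_{\mathfrak c}V$. This scheme is finite and flat over $T^*O'$. It is integral, because $k(\mathfrak c)$ is algebraically closed in $k(T^*X)$ by (K2).

Choose $B$-eigenfunctions $h_j\in R$, of weights $\lambda_j$, that generate the field $k(Y)$. For $h=\prod h_j^{n_j}$ and $g\in G$, restriction to $\{gP\}\times O'$ gives
$$\sum_is_i\Big(\sum_j n_j\lambda_j\Big)\,d_i(gh)=0.$$
After division by $gh$, this is a polynomial identity in the $n_j$. Its top degree part says that $\sigma$ vanishes at all points
$$\Big(\sum_j n_j\,d\log(gh_j),\ \sum_j n_j\lambda_j\Big),\qquad n_j\in k.$$
These points lie in the fiber product, by the same computation applied to (K1). By (K3), their projections are dense in $T^*O'$. So the points themselves are dense, and $\sigma=0$. This is a contradiction.

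*Step 2.* Let $O'$ run over a finite affine cover of $X$. Using a finite affine cover of $G/P$, form the augmented Čech complex of $\mathcal L'$ on $G/P\times O'$:
$$0\to D(O')\otimes_ZS\xrightarrow{\ \iota\ }\check C^0\to\check C^1\to\cdots.\tag{4.3.2}$$
Each term is finitely generated over a ring $\mathcal O(\Theta)\otimes D(O')\otimes S$ with $\Theta$ an affine variety. Since $G/P$ is projective, the cohomology modules are finitely generated over $D(O')\otimes S$. To see this, apply Serre's finiteness theorem to the associated graded of a good filtration.

Next, $\mathcal Lf\subset\mathcal L$, and $\Gamma(O',\mathcal Lf^{-1}/\mathcal L)$ is also finitely generated over $D(O')\otimes S$.

Apply generic freeness to the associated graded modules, with $S$ in degree zero. We obtain $\eta\ne0$ such that all these finitely many modules become flat over $S$ once $\eta$ is inverted.

*Step 3.* Let $x$ be good. We have $\mathcal T=\bigcup_n\mathcal Lf^{-n}$. Multiplication by $f^n$ identifies the localization of $\mathcal Lf^{-n-1}/\mathcal Lf^{-n}$ at $x$ with that of $\mathcal Lf^{-1}/\mathcal L$ at $x-n\mu$. Hence $\mathcal T/\mathcal L$ is flat at $x$, and $\mathcal L\otimes_SM\to\mathcal T\otimes_SM$ is injective.

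So an invariant section $m$ with $\pi(m)=0$ vanishes in $\mathcal L\otimes_SM$. By invariance, $1\boxtimes m$ vanishes in $\mathcal L'\otimes_SM$.

At $x$, the complex (4.3.2) is bounded, with flat terms and flat cohomology. Its cohomology therefore commutes with $\otimes_SM$. By Step 1, $\iota\otimes_SM$ is injective, so $m=0$. ∎

If $\eta(x)\ne0$, then $x-n\mu$ is good for all large $n$, since a nonzero polynomial in $n$ has finitely many roots. In particular, *every $\Lambda$-orbit in $V$ contains a good point*.

### 4.4. A support theorem

The next proof adapts an argument of Beilinson and Bernstein [BB]. It also uses the inversion by the Springer sheaf from [MV].

**Proposition 4.4.1.** *Let $\mathcal I$ be a coherent $\mathcal D_X$-module that is isomorphic to all its $G$-translates. Let $O=U\times Y$ be a chart. If the derived direct image of $\mathcal I|_O$ on $Y$ vanishes, then $\mathcal I|_O=0$.*

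*Proof.* All complexes below are bounded and have countably generated cohomology. Such a complex vanishes if its derived fibers at closed points do. Indeed, a nonzero complex has a nonzero derived fiber at some scheme point. Restrict to the closure of that point. By generic freeness, the cohomology becomes free after inverting countably many functions. Since $k$ is uncountable, some closed point avoids all their zeros.

For a morphism $h:\Theta\to X$ with $\Theta$ smooth, write $\int_\Theta\mathcal I(h(\theta))$ for the de Rham cohomology of the derived inverse image. By base change [HTT, §1.7] and the previous paragraph, it vanishes if the integrals over all closed fibers of some smooth map $\Theta\to\Theta'$ vanish. We call this *Fubini*.

Let $\Sigma$ be the set of $y\in X$ with $\int_N\mathcal I(ny)\neq0$. For any $g\in G$, this condition is equivalent to $\int_N\mathcal I(gny)\ne0$. Hence $\Sigma$ is $B$-stable. By the hypothesis and Fubini for $N\to N/U$, the closure $\overline\Sigma$ does not meet $O$.

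We claim that $\overline\Sigma$ is $G$-stable. Otherwise there are $y\in\Sigma$ and a minimal parabolic $P_\alpha$ with $P_\alpha y\not\subset\overline\Sigma$. Then $U_{-\alpha}y\not\subset\overline\Sigma$, since $BU_{-\alpha}$ is dense in $P_\alpha$. So a general $p\in P_\alpha$ satisfies
$$py\notin\overline\Sigma,\qquad p^{-1}U_\alpha py\not\subset\overline\Sigma.$$
We compute
$$\int_{N\times U_\alpha}\mathcal I(np^{-1}upy)$$
in two ways.

First take the direct image to $U_\alpha$. Its fiber at $u$ is nonzero exactly when $p^{-1}upy\in\Sigma$. This holds for $u=1$, and for only finitely many $u$. So the direct image is nonzero and has finite support, and the integral is nonzero.

Next write $n=u'v$, with $u'\in U_\alpha$ and $v$ in the unipotent radical of $P_\alpha$. Then
$$np^{-1}upy=u'p^{-1}\cdot(pvp^{-1})u\cdot py,$$
and $(v,u)\mapsto(pvp^{-1})u$ is an isomorphism onto $N$. For fixed $u'$ the integral vanishes, because $py\notin\Sigma$. By Fubini the whole integral vanishes. This contradiction proves the claim.

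Now let $y\in O$. By the claim, $\int_{gNg^{-1}}\mathcal I(uy)=0$ for all $g\in G$. By Fubini, the integral of $\mathcal I(uy)$ over the Springer resolution $G\times^BN$ vanishes.

The direct image of the structure sheaf along $G\times^BN\to G$ has the delta module at $1$ as a direct summand [MV, §3]. By the projection formula, the derived fiber of $\mathcal I$ at $y$ vanishes. Hence $\mathcal I|_O=0$. ∎

## 5. Proof of full faithfulness

The functor $\Upsilon_X$ is faithful, because $F$ embeds in $\Gamma(X,\mathcal D_X\otimes_ZF)$. To prove fullness, let $\phi:\Upsilon_X(E)\to\Upsilon_X(F)$ be a morphism.

We use the following observation twice. An $S\rtimes\Lambda$-linear map that vanishes after localization at the good points of some chart is zero. Indeed, the support of its image is $\Lambda$-stable and contains no good point.

### 5.1. The map $\phi_O$ is $W$-equivariant

Fix a chart $O$ and a good point $x$. By Propositions 4.2.2 and 4.3.1, we have $\phi_S=1\otimes\phi_O$ after localization at $x$. In particular, $\phi_S$ takes values in $1\otimes F_S$ at $x$.

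Since $\phi_S$ is $W$-equivariant, it also takes values in $1\otimes F_S$ at $wx$, for each $w\in W$. Applying $\pi$, we see that $\phi_S=1\otimes\phi_O$ at $wx$ as well. Hence $\phi_O-w^{-1}\phi_Ow$ vanishes at $x$. This map is $S\rtimes\Lambda$-linear, so it is zero.

By (2.1.2), $\phi_O$ is $\mathbb H$-linear. It therefore comes from a $\mathfrak J$-linear map $u:E\to F$. Put $\psi=\phi-\Upsilon_X(u)$. We must show that $\psi=0$.

The map $\psi_S$ vanishes at the good points of $O$. For any other chart $O_1$, Proposition 4.2.2 shows that $\psi_{O_1}$ vanishes at the same points, so $\psi_{O_1}=0$. By Proposition 4.3.1, $\psi_S$ then vanishes at the good points of $O_1$ too. Since $S_x$ is faithfully flat over the corresponding local ring of $Z$, we obtain the following.

> $(*)$ If $x$ is good for some chart, then each element of $\psi(E)$ is killed by some $z\in Z$ with $z(x)\neq0$.

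### 5.2. The morphism $\psi$ vanishes

Suppose that $\psi(e)\ne0$ for some $e\in E$. Let $I=\psi(e)D$ be the right submodule that it generates in the global sections of $\Upsilon_X(F)$. By (3.1.2), $I\subset D\psi(E)$. So $(*)$ also holds for the right action of $Z$ on $I$.

By Lemma 3.1.4, the localization of $I$ is a nonzero coherent right submodule $\mathcal I\subset F\otimes_Z\mathcal D_X$. It is weakly $G$-equivariant, since $\psi(e)$ is invariant. By Proposition 4.1.1, its support meets a chart $X_f=U\times Y$. We now work with this chart, and with its $\mu$ and $\eta$.

By Proposition 4.4.1, the direct image of $\mathcal I|_{X_f}$ on $Y$ is nonzero. Its total cohomology is the right $D(Y)$-module
$$\mathsf H=H_\bullet(\mathfrak u,I[f^{-1}])=\varinjlim\big(H_\bullet(\mathfrak u,I)\xrightarrow{f}H_\bullet(\mathfrak u,I)\xrightarrow{f}\cdots\big).$$
The action of $Z$ on $\mathsf H$ induced from $I$ agrees with its action through $S\subset D(Y)$. Indeed, right multiplication by $z$ on the resolution $D(X_f)\otimes\bigwedge^\bullet\mathfrak u$ of $\mathbb T$ lifts the action of $\operatorname{rad}(z)$.

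The support of the $S$-module $\mathsf H$ is Zariski dense in $V$. To see this, note that $t_i$ and $\partial_i$ give maps between the localizations of $\mathsf H$ at $x$ and at $x-\epsilon_i$. Both composites are invertible unless the $i$-th coordinate of $x$ is $0$. So, together with any point $x$, the support contains an orthant $x\pm\mathbb N\epsilon_1\pm\dots\pm\mathbb N\epsilon_r$ for suitable signs.

We can therefore choose $x$ with $\eta(x)\ne0$, and $m\in\mathsf H$ whose annihilator in $S$ vanishes at $x$. Since $f$ is invertible on $Y$, the annihilator of $mf^n$ vanishes at $x-n\mu$.

For large $n$, the point $x-n\mu$ is good, and $mf^n$ comes from $H_\bullet(\mathfrak u,I)$. By $(*)$, the element $mf^n$ is killed by some $z\in Z$ with $z(x-n\mu)\neq0$. This is a contradiction.

So $\psi=0$ and $\phi=\Upsilon_X(u)$. By §3.2, this completes the proof of Theorem 1.2.1. ∎

## 6. Proofs of the remaining results

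### 6.1. The group case

Let $G\times G$ act on $X=G$. Then $Z=Z\mathfrak g$, and $Q$ is the root lattice of $G$, so $G_X=G$.

Sending a module $M$ to the kernel $M(xy^{-1})$ is a monoidal equivalence from $\operatorname{Ad}G$-equivariant $D(G)$-modules to $\mathcal H(X)$. Its inverse takes invariants under the second copy of $G$. This sends $D(G)\otimes_ZE$ to $U\mathfrak g\otimes_{Z\mathfrak g}E$.

The braiding acts as the flip on a tensor product of two $G$-invariant vectors. The vectors $e\otimes e'$ are of this kind, and they generate $\Upsilon_G(E)\star\Upsilon_G(F)$. Hence $\Upsilon_G$ is braided.

### 6.2. Proof of Proposition 1.2.2

(i) Filter $K$ by degree, and $\mathfrak J$ by the degrees of the coefficients $c_\mu$. Then $\operatorname{gr}\mathfrak J$ is the coordinate ring of the universal centralizer of $G_X$ [BFM], [BF]. A filtered basis of $D$ over $Z$ gives compatible filtrations on $D\otimes_ZK$ and $D\otimes_Z\mathfrak J$.

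Write $\delta(d)=\sum_\nu d^\nu\otimes\tau_\nu$ with $d^\nu\in D\otimes_ZK$. The identities in §2.2 give $d=\sum d^\nu$ and $zd^\nu=d^\nu\tau_\nu(z)$. On symbols, this reads
$$\{\sigma(z),\sigma(d^\nu)\}=\partial_\nu\sigma(z)\cdot\sigma(d^\nu),$$
where $\partial_\nu$ is the derivative on $V$ in the direction $\nu$.

So the nonzero symbols $\sigma(d^\nu)$ are joint eigenvectors with distinct eigenvalues, and they cannot cancel. Hence $\operatorname{ord}d^\nu\le\operatorname{ord}d$, and $\delta$ is filtered.

The same formula describes $\operatorname{gr}\delta$ over the generic point of $V$. There it is the action of the torus with character lattice $\Lambda$ that integrates the Hamiltonian vector fields of $\mathcal O(\mathfrak c)$. This property characterizes Knop's action.

(ii) Proposition 2.1.3 for $G$ identifies each graded piece of $Z\otimes_{Z\mathfrak g}\mathfrak J_G$ with a space of maps $Z\mathfrak g\to Z$. It also shows that the restriction to $Z\mathfrak g$ of any element of $\mathfrak J_{X,\gamma}$ is such a map. Its degree is the image of $\gamma$ modulo the root lattice of $G$, which contains $Q$. Composition of maps therefore makes $Z\otimes_{Z\mathfrak g}\mathfrak J_G$ a $(\mathfrak J_X,\mathfrak J_G)$-bimodule. This proves the first assertion.

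Both functors in the second assertion send $M$ to the space $E\otimes_{Z\mathfrak g}M$. For convolution, this is the formula $\Upsilon_G(E)\otimes_{U\mathfrak g}M$ of [GG, §2.2], with $D$ acting through the coaction $D\to\mathcal O(G)\otimes D$.

Both actions of $D$ are natural in $E$ and $M$. So each has the form
$$d(e\otimes m)=\sum j_ie\otimes d_im,\qquad\text{where }\sum j_i\otimes d_i=d(1\otimes1)\in\mathfrak J_G\otimes_{Z\mathfrak g}D.$$
Suppose that the center of $G$ acts on $d$ by the character $\gamma$. In both cases we may take $j_i\in\mathfrak J_{G,-\gamma}$, because $\beta^{-1}$ maps $\mathsf B_\gamma\otimes1$ into $\mathfrak J_{-\gamma}\otimes\mathsf B_\gamma$.

For $E=Z\mathfrak g$ both functors are the identity, so $dz=\sum j_i(z)d_i$ for all $z\in Z\mathfrak g$. By uniqueness, this determines $\sum j_i\otimes d_i$. Hence the two actions agree. ∎

### 6.3. Proof of Proposition 1.3.2

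Here $D=k\langle t,\partial\rangle$, $Z=k[t\partial]$ and $\mathfrak J_X=Z\rtimes\mathbb Z$. Consider the exact sequence of kernels
$$0\to k[t,t']\,dt'\to k[t,t',(t-t')^{-1}]\,dt'\to D\to0.$$
The first term has no invariants, so the second map is bijective on invariants. If (1.3.1) were bijective for $D=\Upsilon_X(Z)$, naturality of the counit would split the sequence. But the middle term is torsion free over $k[t,t']$, whereas $D$ is supported on the diagonal. So the first statement fails.

For the second, let $\mathcal K=\bigoplus_{n\ge0}D/D(t\partial-n)$, with generators $e_n$. Put $e_{-1}=0$, and define a right action by
$$e_nt=te_{n-1},\qquad e_n\partial=\partial e_{n+1}.$$
Then $(e_n\partial)t=(n+1)e_n$ and $(e_nt)\partial=ne_n$. So $\mathcal K$ is a kernel, with $\mathcal K^G=\bigoplus ke_n$ and $\mathcal K=D\otimes_Z\mathcal K^G$.

If $\mathcal K\cong\Upsilon_X(E)$, then $E\cong\mathcal K^G$ as a $Z$-module. But the support of a $\mathfrak J_X$-module is stable under translation by $\mathbb Z$, while the support of $\mathcal K^G$ is $\mathbb N$. ∎
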